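\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\I}{(0,1)}
\newcommand{\Ds}{D_*}
\newcommand{\Sx}{\Delta_m^\circ}

\title{A Short Proof of the Two-Player Characterization of Smooth Truth Serum Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Cvitani\'c, Prelec, Radas and \v{S}iki\'c (2026): with two respondents and two answers, a continuously differentiable truth serum is incentive compatible exactly when it pays a proper score, plus a function of the peer's report, minus a penalty for giving the peer's answer with a different prediction. The proof starts from a sign change. The payment gap between the two honest reports reverses its sign with the correlation of the types, so it vanishes when the types are independent. One first-order condition then reduces the theorem to the classical description of proper scores. The same argument proves the characterization for any finite number of answers in about a page.
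\end{abstract}

\section{Introduction}

A planner who cannot verify the answers to a survey question can still pay for them by comparing the respondents' reports. In a Bayesian truth serum (Prelec, 2004), each respondent gives an answer and predicts what others will answer. Her true answer is her \emph{type}. The payment rule is incentive compatible (IC) if no type gains by misreporting to honest peers, whichever of the admissible distributions of types is the true one.

Cvitani\'c, Prelec, Radas and \v{S}iki\'c (2026), henceforth CPRS, find all continuously differentiable IC rules for two exchangeable respondents and two answers. This is their Theorem~3.1. Their Theorem~5.1 covers $m\ge2$ answers under a boundary condition. We reprove both in full, including the criteria for strict IC, by answering two questions.

{\bf First, why must an IC rule be a score with a matching penalty?}
Suppose that neither type prefers the honest report of the other. If the types are positively correlated, then against each honest report of the peer, the matching honest report pays at least as much as the other one. If they are negatively correlated, it pays at most as much. A continuous rule must therefore pay both answers equally when the two predictions coincide. With this identity and a first-order condition, the loss from a deviation splits into two terms, either of which the respondent can set to zero. Both must be nonnegative, which gives Theorem~\ref{thm:main}.

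The binary proof of CPRS reaches the same identity only near its end. It builds a value function for each type, identifies the two by a limit, solves for the matched payments, substitutes them into two incentive constraints, differentiates those constraints, and substitutes back. We replace this computation by the sign change and the standard tangent-line argument for proper scores.

{\bf Second, do more answers require a different argument?}
They do not. For $m\ge3$, CPRS give a separate and much longer proof. It differentiates conditional beliefs along three families of perturbations, solves the resulting linear equations, constructs distributions with three prescribed rows, and reconciles the decompositions obtained for different pairs of answers. In our proof of Theorem~\ref{thm:many}, the sign change comes from perturbing the probability of a single pair of types, and all unmatched payments are decomposed at once.

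{\bf Literature.}
Scoring a report against a peer's answer goes back to Prelec (2004) and Miller, Resnick and Zeckhauser (2005). Witkowski and Parkes (2012) and Radanovic and Faltings (2013) design truth serums for small populations. Radanovic and Faltings (2014) combine a prediction score with a penalty for equal answers accompanied by divergent predictions. The necessity of this form is due to CPRS, whose proofs are the only earlier ones we know. From them we keep the first-order condition, the formula for the loss from a deviation, and the device of moving one belief toward a vertex of the simplex. Our equal-payment identities, and the plan of establishing them first, also appear in their treatment of $m\ge3$. Our contribution is the direct derivation of these identities and the shorter route from them to both theorems. Combining the incentive constraints of two types is a standard monotonicity argument (Myerson, 1981; Rochet, 1987). The representation of proper scores by tangents to a convex function is due to McCarthy (1956) and Savage (1971); see also Gneiting and Raftery (2007) and Frongillo and Kash (2021). We include its short proof, so no result from these papers is assumed.

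Section~\ref{sec:model} fixes the notation. Section~\ref{sec:normal} treats two answers and Section~\ref{sec:many} treats $m$ answers. The appendix contains the two proofs.

\section{Model with two respondents and two answers}\label{sec:model}

The setting is that of CPRS. The types $T_1,T_2\in\{0,1\}$ are exchangeable, with conditional beliefs
\[
p_1=x=\PP(T_{-i}=1\mid T_i=1),\qquad
p_0=y=\PP(T_{-i}=1\mid T_i=0).
\]
The pair $(x,y)$ is known to the respondents but not to the planner, and may be any point of
\[
\Ds=\{(x,y)\in\I^2:\ x\ne y\}.
\]
We regard $z\in\I$ as a distribution on $\{0,1\}$ by writing $z(1)=z$ and $z(0)=1-z$.

A {\bf report} $(j,z)$ consists of an answer $j\in\{0,1\}$ and a prediction $z\in\I$. Respondent $i$ receives $f^i_{jk}(z,u)$ if she reports $(j,z)$ and her peer reports $(k,u)$. Type $t$ is {\bf honest} if she reports $(t,p_t)$. Facing an honest peer, she expects the report $(j,z)$ to pay
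\begin{equation}\label{eq:U}
U^i_t(j,z)=\sum_k p_t(k)\,f^i_{jk}(z,p_k).
\end{equation}
The mechanism is {\bf IC} on $\Ds$ if, at every $(x,y)\in\Ds$,
\begin{equation}\label{eq:IC}
U^i_t(t,p_t)\ge U^i_t(j,z)\qquad\text{for all }i,t,j,z.
\end{equation}
It is {\bf strictly IC} if, in addition, equality occurs only for $(j,z)=(t,p_t)$.

\section{Characterization of \texorpdfstring{$C^1$}{C1} IC mechanisms}\label{sec:normal}

For differentiable $G$, let $S_G(z,k)=G(z)+(k-z)G'(z)$ be the value at $k$ of the tangent to $G$ at $z$.

\begin{theorem}[CPRS, Theorem 3.1]\label{thm:main}
Let $f^i_{jk}\in C^1(\I^2)$. The mechanism is IC on $\Ds$ if and only if, for $i=1,2$,
\begin{equation}\label{eq:normal}
\boxed{f^i_{jk}(z,u)=S_{G^i}(z,k)+B^i_k(u)-\one_{\{j=k\}}K^i_j(z,u)}
\end{equation}
for some convex $G^i\in C^2(\I)$, some $B^i_k\in C^1(\I)$, and some $K^i_j\in C^1(\I^2)$ satisfying
\begin{equation}\label{eq:K}
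K^i_j(z,u)\ge0,\qquad K^i_j(u,u)=0.
\end{equation}
Such a mechanism is strictly IC if and only if each $G^i$ is strictly convex and each $K^i_j(z,u)$ is positive for $z\ne u$.
\end{theorem}

\noindent Appendix~\ref{app:main} proves this in four steps. The sign change gives
\begin{equation}\label{eq:tie}
f^i_{1k}(u,u)=f^i_{0k}(u,u),\qquad k=0,1.
\end{equation}
A first-order condition separates the unmatched payments into a function of $z$ and a function of $u$. One identity then decides both IC and strict IC. The function $G$ enters only in the last step, to put the score in its usual form.

\begin{remark}[Role of the assumptions]\

(i) Identity \eqref{eq:tie} requires only continuity, but it requires both signs of $x-y$. Consider $f_{jk}(z,u)=S_G(z,k)+\one_{\{j=k\}}/u(k)$ with $G$ convex, a rule of the kind studied by Radanovic and Faltings (2013). The second term has expectation $p_t(j)/p_j(j)$, so honesty is optimal whenever $x>y$. Yet \eqref{eq:tie} fails.

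(ii) We differentiate payments only in the respondent's own prediction. Our proof therefore gives \eqref{eq:normal}--\eqref{eq:K} for every continuous IC mechanism that is differentiable in $z$, with $G^i$ convex and twice differentiable and with $B^i_k,K^i_j$ continuous. CPRS (Section~3.1) show by example that continuity alone is not enough.
\end{remark}

\section{Many types}\label{sec:many}

Now let types and answers lie in $\{1,\ldots,m\}$, $m\ge2$, and let predictions lie in
\[
\Sx=\Bigl\{z\in\I^m:\ \sum_k z(k)=1\Bigr\}.
\]
The joint distribution of types is a symmetric matrix with positive entries summing to one. The belief $p_t\in\Sx$ of type $t$ is row $t$ divided by its sum. Let $\mathcal E_m$ be the set of such matrices for which $p_1,\ldots,p_m$ are distinct. IC and strict IC on $\mathcal E_m$ are defined by \eqref{eq:U}--\eqref{eq:IC}.

Derivatives are taken within the affine hull of $\Sx$. With $e_k$ the $k$th vertex of the simplex, put $S_G(z,k)=G(z)+\mathrm DG(z)[e_k-z]$. The \emph{vertex condition} of CPRS is that, for all $i$ and $k$, all $a,b\ne k$ (possibly equal), and all $z,z'\in\Sx$,
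\begin{equation}\label{eq:V}
f^i_{ak}(z,u)-f^i_{bk}(z',u)\quad\text{has a finite limit as }u\to e_k\text{ in }\Sx.
\end{equation}

\begin{theorem}[CPRS, Theorem 5.1]\label{thm:many}
Let $f^i_{jk}\in C^1(\Sx\times\Sx)$. The mechanism is IC on $\mathcal E_m$ and satisfies \eqref{eq:V} if and only if \eqref{eq:normal}--\eqref{eq:K} hold for some convex $G^i\in C^2(\Sx)$, some $B^i_k\in C^1(\Sx)$, and some $K^i_j\in C^1(\Sx\times\Sx)$. The criterion for strict IC is the same as in Theorem~\ref{thm:main}.
\end{theorem}

\noindent Appendix~\ref{app:many} proves this for all $m\ge2$ together. IC by itself makes the difference in \eqref{eq:V} constant along each segment ending at $e_k$. The vertex condition is used once, to equate the constants on different segments. For $m=2$ there is only one segment, which explains why Theorem~\ref{thm:main} needs no such condition.

\section{Conclusion}

Two facts determine the form of a smooth truth serum for two respondents. A rule that works for both signs of correlation cannot favor either answer when the predictions agree. Also, the marginal reward for a prediction cannot depend on the prediction of a peer who gives another answer. Given these facts, IC says that the score is proper and the penalty is nonnegative. Both facts extend to many answers, the second under the vertex condition. We have not addressed the characterization for three or more respondents, which CPRS pose as an open problem.

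\section*{References}
\begingroup\setlength{\parindent}{0pt}\setlength{\parskip}{0.5em}
Cvitani\'c, J., Prelec, D., Radas, S. and \v{S}iki\'c, H. (2026) Smooth truth serum mechanisms: two-player characterization, equilibrium non-domination, and information sensitivity. arXiv preprint, November 2026.\par
Frongillo, R. and Kash, I. A. (2021) General truthfulness characterizations via convex analysis. \emph{Games and Economic Behavior} 130, 636--662.\par
Gneiting, T. and Raftery, A. E. (2007) Strictly proper scoring rules, prediction, and estimation. \emph{Journal of the American Statistical Association} 102(477), 359--378.\par
McCarthy, J. (1956) Measures of the value of information. \emph{Proceedings of the National Academy of Sciences} 42(9), 654--655.\par
Miller, N., Resnick, P. and Zeckhauser, R. (2005) Eliciting informative feedback: the peer-prediction method. \emph{Management Science} 51(9), 1359--1373.\par
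Myerson, R. B. (1981) Optimal auction design. \emph{Mathematics of Operations Research} 6(1), 58--73.\par
Prelec, D. (2004) A Bayesian truth serum for subjective data. \emph{Science} 306(5695), 462--466.\par
Radanovic, G. and Faltings, B. (2013) A robust Bayesian truth serum for non-binary signals. In \emph{Proceedings of the 27th AAAI Conference on Artificial Intelligence}, 833--839.\par
Radanovic, G. and Faltings, B. (2014) Incentives for truthful information elicitation of continuous signals. In \emph{Proceedings of the 28th AAAI Conference on Artificial Intelligence}, 770--776.\par
Rochet, J.-C. (1987) A necessary and sufficient condition for rationalizability in a quasi-linear context. \emph{Journal of Mathematical Economics} 16(2), 191--200.\par
Savage, L. J. (1971) Elicitation of personal probabilities and expectations. \emph{Journal of the American Statistical Association} 66(336), 783--801.\par
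Witkowski, J. and Parkes, D. C. (2012) A robust Bayesian truth serum for small populations. In \emph{Proceedings of the 26th AAAI Conference on Artificial Intelligence}, 1492--1498.\par
\endgroup

\appendix
\section{Proofs}

Every condition concerns one respondent's payments at a time, so we drop the index $i$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{app:main}

\begin{proof}
In Steps 1 and 2 assume IC. By continuity, \eqref{eq:IC} then holds for $x=y$ as well.

\medskip\noindent\textbf{Step 1: the sign change.}
Let $d_k=f_{1k}(x,p_k)-f_{0k}(y,p_k)$. Neither type prefers the other's honest report, so
\[
xd_1+(1-x)d_0\ \ge\ 0\ \ge\ yd_1+(1-y)d_0.
\]
Eliminating $d_0$ (with weights $1-y$ and $1-x$) or $d_1$ (with weights $y$ and $x$) gives
\[
(x-y)d_1\ \ge\ 0\ \ge\ (x-y)d_0.
\]
Each $d_k$ is continuous in $(x,y)$, so it vanishes at $x=y$. This is \eqref{eq:tie}.

\medskip\noindent\textbf{Step 2: separability.}
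Let $j=1-k$ and take $p_j=z$, $p_k=u$. The first-order condition for the prediction of type $j$ is
\[
z(j)\,\partial_1f_{jj}(z,z)+z(k)\,\partial_1f_{jk}(z,u)=0.
\]
Thus $\partial_1f_{jk}(z,u)$ does not depend on $u$, and $f_{jk}(z,u)=s_k(z)+B_k(u)$ with $B_k(u)=f_{jk}(\frac12,u)$. Put $K_k=f_{jk}-f_{kk}$. By Step 1 we have, for all $j$ and $k$,
\begin{equation}\label{eq:pre}
f_{jk}(z,u)=s_k(z)+B_k(u)-\one_{\{j=k\}}K_j(z,u),\qquad K_j(u,u)=0,
\end{equation}
where $s_k,B_k,K_j$ are $C^1$.

\medskip\noindent\textbf{Step 3: the loss from a deviation.}
Consider any mechanism of the form \eqref{eq:pre}, and put $D(p,z)=\sum_kp(k)[s_k(p)-s_k(z)]$. Then
\begin{equation}\label{eq:loss}
U_t(t,p_t)-U_t(j,z)=D(p_t,z)+p_t(j)K_j(z,p_j).
\end{equation}
For $j\ne t$, the beliefs $p_t,p_j$ can be any two distinct points. The choice $z=p_j$ leaves only the first term, and $z=p_t$ leaves only the second. Hence IC holds exactly when $D$ and all $K_j$ are nonnegative. Likewise, strict IC holds exactly when they are positive at distinct arguments, because $z=p_t=p_j$ only for the honest report.

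\medskip\noindent\textbf{Step 4: the McCarthy--Savage form of the score.}
If $D\ge0$, then $G(p)=\sum_kp(k)s_k(p)$ lies above each affine function $p\mapsto\sum_kp(k)s_k(z)$ and touches it at $p=z$. So $G$ is convex and, being differentiable, has this function as its tangent at $z$. That is, $s_k(z)=S_G(z,k)$, and $G'=s_1-s_0$ is $C^1$. Conversely, whenever $s_k=S_G(\cdot,k)$, the quantity $D(p,z)$ is the height of $G(p)$ above the tangent at $z$. It is nonnegative exactly when $G$ is convex, and positive for $p\ne z$ exactly when $G$ is strictly convex. With Step 3, this proves necessity, sufficiency and the strict criterion.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}}\label{app:many}

\begin{proof}
Beliefs are unchanged by scaling, so we work with arbitrary symmetric matrices $A$ with positive entries and write $A_t$ for row $t$. Call $A$ \emph{admissible} if its beliefs are distinct. For $s\ne t$, the equality $p_s=p_t$ forces $A_{ss}A_{tt}=A_{st}^2$. It therefore fails once any sufficiently small $\varepsilon>0$ is added to one or both of $A_{ss},A_{tt}$. In particular, admissible matrices are dense. We use two further facts.

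(a) For $j\ne k$ and $z,u\in\Sx$, some $A$ has $p_j=z$ and $p_k=u$, and $A$ can be chosen admissible if $z\ne u$. Indeed, the rows $A_j=u(j)z$ and $A_k=z(k)u$ satisfy $A_{jk}=A_{kj}$. Complete them to a positive symmetric matrix and add a small $\varepsilon$ to the other diagonal entries.

(b) A \emph{$k$-ray} is the set of points of $\Sx$ with given ratios among the coordinates other than $k$. It is an open segment ending at $e_k$. As $A_{kk}$ runs over $(0,\infty)$, the belief $p_k$ runs over a whole $k$-ray and the other beliefs stay fixed.

In Steps 1 and 2 assume IC and \eqref{eq:V}. By density and continuity, \eqref{eq:IC} holds for every $A$.

\medskip\noindent\textbf{Step 1: the sign change.}
Fix $k$, $b\ne k$ and $a\ne b$, allowing $a=k$. Define the vector $d(A)$ by $d_\ell(A)=f_{a\ell}(p_a,p_\ell)-f_{b\ell}(p_b,p_\ell)$. Suppose $A_a=\lambda A_b$ with $\lambda>0$, and obtain $A^\varepsilon$ by adding $\varepsilon$ to the common value $A_{ak}=A_{ka}$. Row $b$ is unchanged and row $a$ gains $\varepsilon e_k$. Neither of the types $a,b$ prefers the other's honest report, so
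\[
(\lambda A_b+\varepsilon e_k)\cdot d(A^\varepsilon)\ \ge\ 0\ \ge\ A_b\cdot d(A^\varepsilon).
\]
Hence $\varepsilon d_k(A^\varepsilon)\ge0$ for small $\varepsilon$ of either sign, and $d_k(A)=0$ by continuity.

All beliefs of the matrix $ww^{\mathsf T}$ equal $w\in\Sx$. Apply the conclusion to this matrix with $a=k$, and then, varying its $(k,k)$ entry as in (b), with $a\ne k$. We obtain
\begin{align}
f_{kk}(w,w)&=f_{bk}(w,w), && b\ne k,\label{eq:tie1}\\
f_{ak}(w,u)&=f_{bk}(w,u), && a,b\ne k,\quad w,u\text{ on the same $k$-ray}.\label{eq:tie2}
\end{align}

\medskip\noindent\textbf{Step 2: separability.}
Let $u,u'$ lie on the same $k$-ray, let $a\ne k$, and let $z\in\Sx$. By (a) and (b), there are two matrices with $p_a=z$ whose beliefs agree except that $p_k=u$ in one and $p_k=u'$ in the other. In both, the prediction of type $a$ satisfies the first-order condition $\sum_\ell z(\ell)\,\mathrm D_1f_{a\ell}(z,p_\ell)=0$. Subtracting gives $\mathrm D_1f_{ak}(z,u)=\mathrm D_1f_{ak}(z,u')$. Therefore
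\[
f_{ak}(z,u)-f_{ak}(z,u')
\]
does not depend on $z$. Evaluating it at $z=u$ and using \eqref{eq:tie2}, we see that it does not depend on $a\ne k$ either. Equivalently, for all $a,b\ne k$ and all $z,z'$, the function $u\mapsto f_{ak}(z,u)-f_{bk}(z',u)$ is constant on each $k$-ray. All these rays end at $e_k$, so by \eqref{eq:V} it is constant on $\Sx$.

Fix $b\ne k$ and $z'$, and put $B_k(u)=f_{bk}(z',u)$. For every $a\ne k$, this constancy and \eqref{eq:tie1} give
\[
f_{ak}(z,u)-B_k(u)=f_{ak}(z,z)-B_k(z)=f_{kk}(z,z)-B_k(z)=:s_k(z).
\]
With $K_k(z,u)=s_k(z)+B_k(u)-f_{kk}(z,u)$, we have \eqref{eq:pre}, and $s_k,B_k,K_k$ are $C^1$.

\medskip\noindent\textbf{Step 3: the loss and the score.}
Identity \eqref{eq:loss} follows from \eqref{eq:pre} for any $m$. By (a), for $j\ne t$ the beliefs $p_t,p_j$ of an admissible matrix can be any two distinct points. Steps 3 and 4 of Appendix~\ref{app:main} therefore apply as written, except that $G'=s_1-s_0$ becomes $\mathrm DG(z)[v]=\sum_kv(k)s_k(z)$ for $\sum_kv(k)=0$. This again shows that $G$ is $C^2$. Finally, \eqref{eq:normal} implies \eqref{eq:V}, since the difference there equals $S_G(z,k)-S_G(z',k)$ for every $u$.
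\end{proof}

\end{document}
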